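\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cla}[theorem]{Claim}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{conj}{Conjecture}

\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\p}[1]{\mathbf{P}\left\{#1\right\}}
\newcommand{\I}[1]{\mathbf{1}_{\{#1\}}}
\DeclareMathOperator{\orb}{orb}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Frag}{Frag}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title{Sharp connectivity bounds for unlabelled bridge-addable graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A class of graphs is \emph{bridge-addable} if it is closed under joining two components by an edge. Among labelled bridge-addable classes, the forests are known to be asymptotically the least likely to be connected. We prove the corresponding statement for unlabelled graphs in two settings: for every monotone bridge-addable class which excludes a fixed minor, and for every bridge-addable class whose typical member has linearly many vertex orbits. In both, a uniformly random unlabelled $n$-vertex member is connected with probability at least $\tau-o(1)$, where $\tau=0.5228\ldots$ is the limiting probability for unlabelled forests. In particular, a conjecture of McDiarmid (2020) holds for all proper minor-closed classes.
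\end{abstract}

\maketitle

\section{Introduction}

A class $\cA$ of graphs is called \emph{bridge-addable} if adding an edge between two components of a member of $\cA$ always gives a member of $\cA$. It is \emph{monotone} if it is closed under deleting edges, and \emph{decomposable} if a graph belongs to $\cA$ exactly when all its components do. The forests, the planar graphs, the graphs on a fixed surface and the graphs of bounded tree-width are all bridge-addable and monotone.

For labelled graphs, the effect of bridge-addability on connectivity is well understood. McDiarmid, Steger and Welsh~\cite{msw05} showed that a uniformly random $n$-vertex member of such a class is connected with probability at least $e^{-1}$. They conjectured~\cite{msw06} that the right asymptotic bound is $e^{-1/2}$, the value for forests. After progress by Balister, Bollob\'as and Gerke~\cite{bbg}, this was proved for monotone classes by Addario-Berry, McDiarmid and Reed~\cite{amr} and by Kang and Panagiotou~\cite{kp}, and then in general by Chapuy and Perarnau~\cite{cp}.

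Much less is known for unlabelled graphs. Here one cannot simply count the ways to add or delete a bridge, since different bridges may give isomorphic graphs, and a single bridge may change the automorphism group drastically. Classes which can be enumerated, such as the outerplanar graphs~\cite{bfkv07} and other subcritical classes~\cite{dfkkr}, can be treated by generating functions. The only general lower bound that we have found in the literature is $1/(2n)$, due to McDiarmid~\cite{mcd}.

From now on all graphs are unlabelled. We write $\cA_n$ for the set of $n$-vertex graphs in $\cA$, and $\bR_n$ for a uniformly random element of $\cA_n$; limits are taken over those $n$ for which $\cA_n$ is non-empty. Let $r(x)$ be the generating function of rooted trees. Otter~\cite{otter} showed that it has radius of convergence $\rho=0.33832\ldots$, that $r(\rho)=1$, and that the number of trees on $n$ vertices is of order $n^{-5/2}\rho^{-n}$. The probability that a random forest is connected tends to
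\begin{equation}\label{eq:tau}
\tau=\prod_{U\text{ a tree}}\bigl(1-\rho^{|U|}\bigr)=0.5228\ldots,
\end{equation}
where $|U|$ is the number of vertices of $U$; see Palmer and Schwenk~\cite{ps}. McDiarmid~\cite[Conjecture 2]{mcd} conjectured\footnote{In~\cite{mcd}, $\tau$ is defined as the same limit, though a different decimal value is printed.} that
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\p{\bR_n\text{ is connected}}\ge\tau
\end{equation}
for every decomposable bridge-addable class. Some assumption beyond bridge-addability is needed. The clique $K_{n-1}$ with an isolated vertex and the same clique with a pendant edge together form a bridge-addable class, and $\frac12<\tau$.

Our first theorem covers all the examples in the opening paragraph.

\begin{theorem}\label{thm:minor}
For every $h$ and every $\eps>0$ there is an $n_0$ with the following property. If $n\ge n_0$ and $\cA$ is a monotone bridge-addable class of graphs with no $K_h$ minor, with $\cA_n$ non-empty, then
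\[
\p{\bR_n\text{ is connected}}\ge\tau-\eps.
\]
\end{theorem}

Our second theorem assumes no closure property other than bridge-addability. It shows that only a great deal of symmetry can make~(\ref{eq:main}) fail. Let $\orb(G)$ be the number of orbits of $\Aut(G)$ on the vertices of $G$.

\begin{theorem}\label{thm:orbits}
Let $\cA$ be any bridge-addable class such that
\[
\lim_{\delta\to0}\ \limsup_{n\to\infty}\ \p{\orb(\bR_n)<\delta n}=0.
\]
Then \textup{(\ref{eq:main})} holds.
\end{theorem}

The forests satisfy the hypotheses of both theorems, so the constant $\tau$ is best possible in each. (A forest with at most $\delta n$ orbits is described by its quotient and a list of multiplicities, so for small $\delta$ there are fewer than $2^n$ of them.) We do not settle McDiarmid's conjecture for every decomposable class. As we explain in the last section, that would require an exponential bound on the number of vertex-transitive graphs.

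Our argument builds on several earlier ideas. As in~\cite{amr,bbg}, we compare graphs with different numbers of components by sending flows along added bridges. From Chapuy and Perarnau~\cite{cp} we take the plan of conditioning on the frequencies of pendant subgraphs, extracting supermultiplicative weights, and applying Otter's dissymmetry identity to them. To carry this out without labels we equip the graph with a uniformly random automorphism, a device used for example in~\cite{bfkv11,past}, and add bridges only at its fixed points. Two further steps are then needed. We must show that there are many fixed points, and we must solve an optimisation problem in which, unlike the labelled one, all powers of the weights appear.

In the next section we reduce the theorems to Claim~\ref{cla:main}, and state the inequality behind that claim as Lemma~\ref{lem:weights}. The three sections after it deduce the theorems from the claim, deduce the claim from the lemma, and prove the lemma. We close with some remarks and a conjecture.

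\section{A reduction to graphs with many fixed vertices}

The \emph{giant} of a graph $G$ is a component with the most vertices, and the \emph{fragment} $\Frag(G)$ is the rest of $G$. A vertex of a graph is \emph{fixed} if every automorphism fixes it. Both theorems will follow from the next statement.

\begin{cla}\label{cla:main}
Let $\cA$ be bridge-addable, and suppose that
\begin{enumerate}
\item[(A)] the random variables $|\Frag(\bR_n)|$ are tight; and
\item[(B)] for each $m$, the probability that $\bR_n$ is disconnected and its giant has fewer than $m$ fixed vertices tends to $0$.
\end{enumerate}
Then \textup{(\ref{eq:main})} holds.
\end{cla}

A non-negative function $z$ on connected graphs is \emph{supermultiplicative} if $z(U)\ge z(U_1)z(U_2)$ whenever deleting a bridge from $U$ leaves the components $U_1$ and $U_2$. For example, let $z_x(U)=x^{|U|}$ if $U$ is a tree, and $z_x(U)=0$ otherwise.

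\begin{lemma}\label{lem:weights}
If $z$ is supermultiplicative and $\sum_U\orb(U)z(U)\le1$, then
\[
\prod_U\bigl(1-z(U)\bigr)\ge\tau,
\]
with equality only if $z=z_\rho$. Here $U$ ranges over all connected graphs.
\end{lemma}

In the rest of this section we prove two lemmas, valid for every bridge-addable class, which we shall use to check (A) and (B).

The \emph{pieces} of a graph are the components left when all bridges are deleted. Contracting the pieces of a connected graph $X$ gives a tree. The diameter $\diam X$, and the eccentricity of a vertex, are always measured in this tree. Likewise the \emph{depth} of a rooted connected graph is the greatest number of bridges on a path from the root. The two \emph{sides} of a bridge $e$ of $X$ are the components of $X-e$, each rooted at its end of $e$. To \emph{attach} a rooted graph at a vertex $v$ is to join its root to $v$ by a new edge.

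\begin{lemma}\label{lem:two}
If $\cA$ is bridge-addable, then the probability that $\bR_n$ has two components each with at least $k$ orbits is at most $15/\sqrt k$.
\end{lemma}

\begin{proof}
For each such graph $G\in\cA_n$, choose a component $X$ of greatest diameter, and another component $Y$ with $\orb(Y)\ge k$. Let $q=\lfloor\frac12\diam Y\rfloor$. The eccentricities in $Y$ take $q+1$ values, all between $q$ and $2q+1$; in particular $\orb(Y)\ge q+1$. Choose $q+1$ vertices $x$ of $X$, with eccentricities $\diam X-q,\ldots,\diam X$, and one vertex $y$ from each orbit of $Y$. Send a unit flow from $G$, divided equally among the pairs $(x,y)$, to the graphs $H=G+xy\in\cA_n$. If $y$ has eccentricity $i$, then the pair carries
\[
\frac1{(q+1)\orb(Y)}\le k^{-1/2}(q+1)^{-3/2}\le k^{-1/2}\Bigl(\frac2{i+1}\Bigr)^{3/2}.
\]
The new component has diameter greater than $\diam X$. Hence it is identifiable in $H$, and every longest path in its tree uses $xy$ and has exactly $i$ edges beyond $y$. So, given $H$ and $i$, there are at most two possibilities for the oriented edge $xy$, and each determines $G$ and the pair. The flow into $H$ is therefore at most $2^{5/2}\zeta(3/2)k^{-1/2}<15/\sqrt k$.
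\end{proof}

For the second lemma we need a measure of how varied a connected graph $X$ is. Either $X$ has a unique bridge whose sides have equal order, or it has a unique piece which lies on the larger side of every bridge. Call this bridge or piece the \emph{centre}. We form a rooted tree as follows. The children of the root are the central piece, or the two pieces at the ends of the central bridge. The children of a piece are its vertices. The children of a vertex $v$ are the pieces joined to $v$ by a non-central bridge leading away from the centre.

\begin{dfn}
The \emph{type} of a piece is the isomorphism class of its own side of the bridge just above it. (A central bridge lies just above both its ends, and a central piece has type $X$.) The type of a vertex $v$ consists of the isomorphism class of its piece rooted at $v$, and the multiset of types of its children. The type of the root is the multiset of types of its children.

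For a node $\nu$, let $N(\nu)$ be the number of distinct sequences of types along downward paths from $\nu$ to a vertex. We call $X$ \emph{$k$-plain} if $N(\mathrm{root})\le k$.
\end{dfn}

A $k$-plain graph has at most $k$ types of pieces, at most $k$ types of vertices, at most $2k$ distinct degrees, and diameter less than $2k$. Each of its pieces has at most $k$ orbits.

\begin{lemma}\label{lem:fixed}
For all $j,m$ and $\eps>0$ there is a $k$ such that the following holds for every bridge-addable $\cA$ and every $n$. The probability that $1\le|\Frag(\bR_n)|\le j$, that the giant is not $k$-plain, and that it has fewer than $m$ fixed vertices, is at most $\eps$.
\end{lemma}

\begin{proof}
There are boundedly many possible fragments, so we fix one, and fix a rooted component $U$ of it. We show that each giant $X$ in question admits many attachments of $U$, while each resulting graph $X'$ arises from comparatively few. Since $X'$ together with the rest of the fragment lies in $\cA_n$, this will prove the lemma. Note that $|X|>k$, so we may assume $|X|>3j$.

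We compute types in $X'$ using the centre of $X$. Given $X'$, there are at most $3j+4$ candidates for this centre. Indeed, the bridges of $X'$ whose sides differ in order by at most $j$ lie on a path, and there are at most $j+1$ of them. The centre of $X$ is one of these bridges, or a piece at the end of one, or the centre of $X'$.

The type of a node $\nu$ determines the multiset of types of its children. An attachment at or below $\nu$ either adds $U$ to this multiset, or replaces one member by a different one. In the second case, the old and new types of $\nu$ determine the old and new types of the affected child. By induction, attachments at or below $\nu$ can give $\nu$ at least $N(\nu)$ different new types. Also, attachments which give $\nu$ different new types give different new types to each ancestor of $\nu$.

Let $2\le L_0\le L_1\le\cdots\le L_{2m-1}$ be constants. Starting at the root $\nu_0$, let $\nu_{i+1}$ be a child of $\nu_i$ which maximises $N$. Stop at the first $i$ such that either
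\begin{enumerate}
\item[(a)] the children of $\nu_i$ have more than $L_i$ types; or
\item[(b)] (a) fails, and $\nu_{i+1}$ has a sibling of the same type.
\end{enumerate}
Whenever (a) fails we have $N(\nu_{i+1})\ge(N(\nu_i)-1)/L_i$, so for large $k$ we do not reach a leaf within $2m$ steps. Every automorphism of $X$ preserves $\nu_0,\ldots,\nu_i$, and $\nu_2,\nu_4,\ldots$ are vertices. Hence we stop with $i<2m$. We treat each value of $i$, and each of the two cases, separately. Put $B=(3j+4)\prod_{l<i}(L_l+1)$.

\emph{Case} (a). Let $\mathcal T$ be the set of types of the children of $\nu_i$. View each child, with everything below it, as a rooted graph, and suppose that the depths of these graphs take $d$ values. Consider two rules for attaching $U$ to such a graph: at a deepest vertex, and at the root. Each rule can be undone from the new type alone. For the first rule this is because all deepest vertices now lie in the new copy of $U$.

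The first rule is injective on types and increases depth. It therefore splits $\mathcal T$ into chains with at most $d$ members, and takes at least $|\mathcal T|/d$ types out of $\mathcal T$. The second rule preserves any depth which is at least $j$. So for each such depth it takes a type of greatest order out of $\mathcal T$, giving at least $d-j$ types. Thus one of the rules gives at least $\sqrt{L_i}-j$ attachments after which the affected child has a type outside $\mathcal T$. These attachments give $\nu_i$ distinct new types. Discard those after which some $\nu_l$ with $l\le i$ has the type of a sibling. At least $\sqrt{L_i}-j-\sum_{l<i}L_l$ remain.

Given $X'$, there are at most $B$ choices for the old centre and for $\nu_1,\ldots,\nu_i$, since each of these nodes is determined among its siblings by its type. In $X$, fewer than $m$ children of $\nu_i$ have a type shared with no sibling, since each such child supplies a fixed vertex. So in $X'$ there are at most $m+1$ such children, and the affected child is one of them. Hence $X'$ arises from at most $2(m+1)B$ attachments. This bound does not involve $L_i$.

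\emph{Case} (b). Take $N(\nu_{i+1})$ attachments giving $\nu_{i+1}$ distinct new types. Discard those after which some $\nu_l$ with $l\le i+1$ has the type of a sibling; at most $\sum_{l\le i}L_l$ are lost. Given $X'$, there are at most $B(L_i+1)$ choices for the old centre and for $\nu_{i+1}$. The old type of $\nu_{i+1}$ is still present among its siblings, and restoring it gives $X$. Hence $X'$ arises from at most $BL_i(L_i+1)$ attachments. This bound does not involve $k$.

Choosing $L_0,\ldots,L_{2m-1}$ and then $k$ sufficiently large, in that order, makes the ratio of the two counts as large as we wish in every case.
\end{proof}

\section{Proof of Theorems~\ref{thm:minor} and~\ref{thm:orbits} assuming Claim~\ref{cla:main}}

By Lemma~\ref{lem:fixed}, it is enough in each setting to verify (A) together with
\begin{enumerate}
\item[(B$'$)] for all $j$ and $k$, the probability that $1\le|\Frag(\bR_n)|\le j$ and the giant is $k$-plain tends to $0$.
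\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:orbits}]
We may fix $\delta>0$ and consider only graphs $G\in\cA_n$ with $\orb(G)\ge\delta n$.

For (A), Lemma~\ref{lem:two} lets us also fix $k$ and assume that at most one component of $G$ has $k$ or more orbits. An $n$-vertex graph has $o(n)$ pairwise non-isomorphic components. So for large $n$ some component $X$ has at least $\delta n/2$ orbits. Let $F=G-X$, and suppose that $|F|\ge j$, where $1\le j\le\delta n/2$.

Following McDiarmid~\cite{mcd}, take a vertex $u$ which lies in a smallest component of $F$ and meets at most one bridge, and join $u$ to every other component of $F$. The resulting graph, rooted at $u$, has depth at most $2k$. It arises from at most two graphs $F$, since an old bridge at $u$ has a smaller far side than every new one. Attach this rooted graph at one vertex from each orbit of $X$. We obtain at least $\delta n/2$ non-isomorphic pairs, each consisting of a connected graph $H\in\cA_n$ and a side of a bridge of $H$. This side has depth at most $2k$, and both sides have at least $j$ vertices.

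To count such sides in a given $H$, root $H$ anywhere. The lowest bridges involved have disjoint lower sides, so there are at most $n/j$ of them. Along the path from one of these to the root, at most $2k+1$ lower sides and $2k+1$ upper sides have depth at most $2k$. So $H$ has at most $(4k+2)n/j$ such sides. Thus there are at most $(16k+8)|\cA_n|/(\delta j)$ graphs $G$ as above, which gives (A).

For (B$'$), fix the fragment, a rooted component $U$ of it, and $0<\eps<1$. Put $\theta_0=\delta/(4k)$ and $\theta_{i+1}=\eps\theta_i^2$. For large $n$ the $k$-plain giant $X$ has at least $\delta n/2$ orbits and at most $2k$ degrees. So some degree $d_0$ is carried by at least $\theta_0n$ orbits, and one of $d_0+1,\ldots,d_0+2k$ is carried by none. Hence there is an $i<2k$ such that the degree $d=d_0+i$ is carried by at least $\theta_in$ orbits, and $d+1$ by fewer than $\theta_{i+1}n$. We treat each $i$ separately.

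At least $\theta_in/2$ orbits of degree $d$ have size at most $2/\theta_i$. Attach $U$ at a vertex $v$ of one of them, forming $X'$. The stabiliser of $v$ has index at most $2/\theta_i$ in $\Aut(X)$, and it acts on $X'$. So $X'$ has at most $2\eps\theta_in+j+1$ orbits of degree $d+1$. Also $X'$ has at most $2k+j+1$ degrees, and $X'$ with the orbit of $v$ determines $X$ with the orbit of $v$. The number of graphs $X$ is therefore at most
\[
\frac{(2k+j+1)(2\eps\theta_in+j+1)}{\theta_in/2}\,|\cA_n|=\bigl(4\eps(2k+j+1)+o(1)\bigr)|\cA_n|.
\]
As $\eps$ was arbitrary, (B$'$) follows.
\end{proof}

For Theorem~\ref{thm:minor} we use four known facts. For each $h$ there is a constant $C$ such that there are at most $C^p$ unlabelled $K_h$-minor-free graphs with at most $p$ vertices~\cite{afs}, and every such graph has the following properties. It has at most $Cp$ edges~\cite{mader}. For each $s\ge1$, one can delete at most $Cp/\sqrt s$ vertices so that each remaining component has at most $s$ vertices (by iterating the separator theorem of~\cite{ast}). For each vertex set $Z$, the other vertices have at most $C(|Z|+1)$ distinct neighbourhoods in $Z$~\cite{rss}.

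\begin{lemma}\label{lem:count}
For fixed $h$ and $k$, there are $2^{o(p)}$ graphs with $p$ vertices, at most $k$ orbits and no $K_h$ minor.
\end{lemma}

\begin{proof}
Fix $\eps>0$. We describe each such graph $G$ in $O(\eps p)$ bits when $p$ is large. Given $D\ge1$, choose $s\ge2$ with $D\log(kDs)/\sqrt s<\eps$, and then choose $D'>D$ sufficiently large in terms of $D,s,k$ and $\eps$. Iterating $D\mapsto D'$ from $D=1$ gives $k+1$ disjoint intervals $(D,D']$. One of them contains no degree of $G$, and we record which.

Let $Z$ be the set of vertices of degree greater than $D'$, so that $|Z|\le2Cp/D'$. Choose a set $S$ of at most $Cp/\sqrt s$ other vertices such that the components of $G-Z-S$, which we call \emph{chunks}, have at most $s$ vertices. Call a chunk \emph{free} if it has no neighbour in $S$. At most $D|S|$ chunks are not free.

Form a minor $G^*$ by contracting each chunk, and keeping just one free chunk for each neighbourhood that occurs. The number $g$ of free chunks kept is at most $C(|Z|+1)$. So $G^*$ has $O(M)$ vertices and edges, where $M=D|S|+|Z|+1$. We record $G^*$ and the role of each of its vertices in $O(M)$ bits.

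A free chunk with a given neighbourhood, together with its edges to that neighbourhood, takes one of at most $b=b(D,s)$ forms. There are at most $\binom{p+bg}{bg}$ possibilities for the numbers of free chunks of each form and each neighbourhood. This is at most $2^{\eps p}$ if $D'$ and $p$ are large.

It remains to describe the other chunks. For one vertex $v$ in each orbit outside $Z$, record the ball of radius $s$ about $v$ in $G-Z$, with all incident edges of $G$, and mark which of their ends lie in $Z$. These templates take a bounded number of bits. Each chunk $Q$, with its incident edges, is the image under an automorphism of a connected set $Q_0\ni v$ in a template. A search of $Q_0$ from $v$ examines at most $Ds$ edges. To specify $Q_0$ we name the template and say which of these edges correspond to edges from $Q$ to $S$. We then match the neighbours of $Q$ in $G^*$ with the at most $Ds$ neighbours of $Q_0$. Summed over all chunks, this takes $O(M\log(kDs))=O(\eps p)$ bits.
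\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:minor}]
The hypotheses concern each order $n$ separately, so by choosing a worst class for each $n$ it suffices to prove~(\ref{eq:main}). Let $t_j$ be the number of trees on $j$ vertices. Note that $\cA_n$ contains all $n$-vertex forests.

For (A), Lemma~\ref{lem:two} lets us fix $k$ and consider only graphs consisting of a component $X$ and a remainder $F$ whose components have fewer than $k$ orbits. If $g_p$ is the number in Lemma~\ref{lem:count}, then $\prod_p(1-x^p)^{-g_p}$ converges for $0<x<1$. So there are $2^{o(j)}$ possible $F$ with $j$ vertices. Replacing $F$ by any tree on $j$ vertices gives a member of $\cA_n$, and each member arises from at most two pairs ($X$, tree). Hence the graphs with $|F|=j$ form a fraction at most $2^{o(j)}/t_j$ of $\cA_n$. This is summable in $j$, and (A) follows.

For (B$'$), fix the fragment, and let $X$ be a $k$-plain giant. To describe $X$ it is enough to give, for each type of piece, the piece with its root and the indices of the types of its vertices, and for each type of vertex, the number of children of each type. So at most $(Ck)^{k\delta n}n^{O(1)}$ graphs $X$ have no piece of order greater than $\delta n$. We fix $\delta>0$ so small that this is $o(t_n)$.

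Now suppose that $X$ has a piece $P$ with more than $\delta n$ vertices. By Lemma~\ref{lem:count} there are $2^{o(n)}$ possible $P$, and we fix an ordering of the vertices of each. Deleting the edges of $P$ leaves each $v\in P$ in a component $X_v$ of its own. Let $q=\lfloor\eta n\rfloor$, where $0<\eta<\delta/(4k)$. Reconnect the vertices of $P$ as a comb. The first $|P|-2kq$ of them, in order, form a path, the \emph{spine}. The others, in order, form $q$ paths with $2k$ vertices each, the \emph{teeth}. Join the first vertices of the teeth, in order, to any $q$ distinct vertices of the spine. This can be done in at least $(\delta/2\eta)^q$ ways, and each gives a graph $H\in\cA_n$.

Given $H$, there are at most $n^2$ choices for the ends of the spine, and these determine the spine. Since $\diam X<2k$, a bridge leaving the spine leads to a tooth exactly when it begins a path containing $2k$ bridges. At each further step along a tooth there are at most $k+2$ choices up to isomorphism. These choices determine the comb and the sequence of rooted graphs $X_v$, and then $P$ determines $X$. So the number of graphs $X$ is at most
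\[
2^{o(n)}\Bigl(\frac{2\eta(k+2)^{2k}}{\delta}\Bigr)^q|\cA_n|,
\]
which is $o(|\cA_n|)$ if $\eta$ is small. This proves (B$'$).
\end{proof}

\section{Proof of Claim~\ref{cla:main} assuming Lemma~\ref{lem:weights}}\label{sec:claim}

For rooted connected graphs $W$ and $T$, let $W\sim T$ be the unrooted graph obtained by joining their roots by an edge. We also allow $T=\emptyset$, and let $W\sim\emptyset$ be $W$ without its root. Given a connected graph $U$, we say that $T'$ is a \emph{$U$-extension} of $T$ if it is obtained by joining a vertex of $T$ to a vertex of $U$, keeping the root of $T$. The $U$-extensions of $\emptyset$ are the $\orb(U)$ rootings of $U$.

Let $\Phi_n=\Frag(\bR_n)$, let $\sigma$ be a uniformly random automorphism of the giant of $\bR_n$, and let $f$ be the number of fixed points of $\sigma$. For a rooted connected graph $T$, count the oriented bridges of the giant which have both ends fixed by $\sigma$ and have $T$ as the side at their head. Let $\alpha_n(T)$ be this number divided by $f$, or $0$ if $f=0$.

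By (A), every subsequence has a further subsequence along which $(\Phi_n,\alpha_n)$ converges in distribution to some $(\Phi,\alpha)$. Here $\Phi$ is a finite graph, and $\alpha$ lies in a countable product of copies of $[0,1]$. It suffices to show that $\p{\Phi=\emptyset}\ge\tau$. At most $f$ bridges have both ends fixed, and in a large giant no bridge has two small sides. So almost surely
\begin{equation}\label{eq:sum}
\sum_{T\ne\emptyset}\alpha(T)\le1.
\end{equation}
We also put $\alpha_n(\emptyset)=\I{f>0}$ and $\alpha(\emptyset)=1$.

Let $\varphi\ge0$ be a continuous function of finitely many coordinates of $\alpha$, and fix $T$ and a graph $F$. In a connected graph $X$, the orbits of oriented bridges with side $T$ (or of vertices, if $T=\emptyset$) correspond to the rooted graphs $W$ with $W\sim T\cong X$. The corresponding stabiliser is $\Aut(W)\times\Aut(T)$, where automorphisms preserve roots. So, writing $+$ for disjoint union, the orbit--stabiliser theorem gives for large $n$
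\begin{equation}\label{eq:burnside}
|\cA_n|\;\E\bigl[\varphi(\alpha_n)\,\alpha_n(T)\,\I{\Phi_n=F}\bigr]
=\sum_{W:\ (W\sim T)+F\in\cA_n}\E_{W,T}\Bigl[\frac{\varphi(\alpha_n)}f\Bigr].
\end{equation}
Under $\E_{W,T}$ the giant is $W\sim T$, and $\sigma$ is uniform in $\Aut(W)\times\Aut(T)$. The identity remains true if a factor $\I{f\ge m}$ is inserted on both sides.

Let $T'$ be a $U$-extension of $T$. If $(W\sim T)+F+U\in\cA_n$, then $(W\sim T')+F\in\cA_n$ by bridge-addability. Couple $\E_{W,T}$ and $\E_{W,T'}$ by using the same automorphism of $W$. Then $f$ changes by $O(1)$. So does each bridge count on which $\varphi$ depends: only boundedly many bridges lie outside $W$, and the sides of bounded order containing the root of $W$ are nested. Thus, when $f\ge m$, the relevant coordinates of $\alpha_n$ change by $O(1/m)$, and $f$ changes by a factor $1+O(1/m)$. Comparing the sums in~(\ref{eq:burnside}) term by term, we obtain
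\[
\E\bigl[\varphi(\alpha_n)\,\alpha_n(T)\,\I{\Phi_n=F+U,\ f\ge m}\bigr]
\le\E\bigl[\varphi(\alpha_n)\,\alpha_n(T')\,\I{\Phi_n=F}\bigr]+\eps_m,
\]
where $\eps_m$ does not depend on $n$ and tends to $0$ as $m\to\infty$.

By (B), dropping the condition $f\ge m$ changes the left side by $o(1)$. Let $n\to\infty$ along the subsequence, and then let $m\to\infty$. Write $p(F)=\p{\Phi=F\mid\alpha}$. Since $\varphi$ was arbitrary, almost surely
\begin{equation}\label{eq:local}
\alpha(T)\,p(F+U)\le\alpha(T')\,p(F)
\end{equation}
for all $F$, $U$ and $T$ and every $U$-extension $T'$ of $T$.

Fix an $\alpha$ for which~(\ref{eq:sum}) and~(\ref{eq:local}) hold, and define
\[
z(U)=\inf\bigl\{\alpha(T')/\alpha(T):\ \alpha(T)>0,\ T'\text{ is a $U$-extension of }T\bigr\}.
\]
Taking $T=\emptyset$ and using~(\ref{eq:sum}) shows that $\sum_U\orb(U)z(U)\le1$. If deleting a bridge of $U$ leaves $U_1$ and $U_2$, then every $U$-extension is a $U_1$-extension followed by a $U_2$-extension, or the reverse. So $z$ is supermultiplicative. By~(\ref{eq:local}) we have $p(F+U)\le z(U)p(F)$. Summing over all multisets of components and applying Lemma~\ref{lem:weights} gives
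\begin{equation}\label{eq:final}
1=\sum_Fp(F)\le p(\emptyset)\prod_U\bigl(1-z(U)\bigr)^{-1}\le p(\emptyset)/\tau.
\end{equation}
Hence $\p{\Phi=\emptyset}=\E\,p(\emptyset)\ge\tau$, which proves Claim~\ref{cla:main}.\qed

\section{Proof of Lemma~\ref{lem:weights}}

Let $x=z(K_1)$. Supermultiplicativity gives $z\ge z_x$, so $r(x)\le1$ and $x\le\rho$. If $x=\rho$ then $z=z_\rho$, because $r(\rho)=1$. We must show that when $x<\rho$, the excess of $z$ over $z_x$ cannot make up for the smaller value of $x$.

Give each rooted connected graph $T$ the weight $z(T)$ of its underlying graph, and put
\[
R_k=\sum_Tz(T)^k=\sum_U\orb(U)z(U)^k,
\]
so that $R_1\le1$. Let $\mathcal V$ be the set of connected vertex-transitive graphs other than $K_1$. These need separate treatment, and we begin with two preliminary bounds.

\begin{lemma}\label{lem:prelim}
We have $z(U)\le w:=0.184$ for every $U\ne K_1$, and
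\[
\Delta:=\sum_{U\in\mathcal V}\bigl(z(U)-z_x(U)\bigr)\le\tfrac54(\rho-x).
\]
\end{lemma}

\begin{proof}
Fix distinct vertices $u,u'$ of $U$. Define a family of rooted graphs recursively: take a copy of $U$ rooted at $u$, and attach a finite multiset of members of the family at $u$, and another at $u'$. The attaching bridges are exactly those whose far side has order divisible by $|U|$, so different choices give non-isomorphic rooted graphs. Let $Y$ be the sum of $z(U)^{|T|/|U|}$ over the members $T$ of the family. Then $Y\le R_1\le1$ and $Y\ge z(U)e^{2Y}$. Hence $z(U)\le1/(2e)<w$.

Next let $M=\prod_T(1-z(T))^{-1}=\exp\bigl(\sum_kR_k/k\bigr)$ be the total weight of all multisets of rooted connected graphs. Consider the rooted graphs in which every edge at the root is a bridge. Those in which the root has no leaf as a neighbour have total weight at least $x(1-x)M$, and the others have total weight at least $z(K_2)M$. Each $Q\in\mathcal V\setminus\{K_2\}$ is bridgeless, and attaching multisets at its root gives further rooted graphs, of total weight at least $z(Q)M$. Therefore $R_1\ge(x+\Delta)M$.

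Put $P(x)=\sum_{k\ge2}r(x^k)/k$. Since $R_k\ge r(x^k)$, we obtain
\[
x+\Delta\le R_1e^{-R_1}e^{-P(x)}\le e^{-1-P(x)}.
\]
P\'olya's equation $r(x)=xe^{r(x)+P(x)}$ gives $e^{-1-P(\rho)}=\rho$. So it suffices to show that $P'(\rho)\le e/4$. There are no more rooted trees than rooted plane trees, and so
\begin{equation}\label{eq:catalan}
r(y)\le\tfrac12\bigl(1-\sqrt{1-4y}\bigr)\quad\text{and}\quad r'(y)\le(1-4y)^{-1/2}\qquad(0\le y<\tfrac14).
\end{equation}
Thus $P'(\rho)=\sum_{k\ge2}\rho^{k-1}r'(\rho^k)\le1.36\rho+1.09\rho^2/(1-\rho)<0.65<e/4$.
\end{proof}

Let $b(U)$ be the number of orbits of bridges of $U$ whose two sides are not isomorphic. Otter's dissymmetry identity~\cite{otter}, applied to the action of $\Aut(U)$ on the tree of pieces, says that there are exactly $1+b(U)$ orbits of pieces. Hence
\[
a(U):=\orb(U)-1-b(U)\ge0,
\]
with equality for trees. As $U$ varies, the orbits counted by $b(U)$ correspond bijectively to the unordered pairs $\{T,T'\}$ of distinct rooted connected graphs. So for $k=1,2$,
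\begin{equation}\label{eq:otter}
\sum_U(\orb(U)-1)z(U)^k=\sum_Ua(U)z(U)^k+\sum_{\{T,T'\}}z(T\sim T')^k,
\end{equation}
and the same holds for $z_x$. Define
\[
s=\sum_Ua(U)z(U)+\sum_{\{T,T'\}}\bigl(z(T\sim T')-z(T)z(T')\bigr),
\]
which is a sum of non-negative terms. The case $k=1$ of~(\ref{eq:otter}) gives
\[
\sum_Uz(U)=R_1-\tfrac12(R_1^2-R_2)-s\le\tfrac12+\tfrac12R_2-s.
\]
Let $\psi(y)=-\log(1-y)-y$ and $J(z)=\frac12R_2+\sum_U\psi(z(U))$. We have shown that
\begin{equation}\label{eq:J}
-\sum_U\log\bigl(1-z(U)\bigr)\le\tfrac12+J(z)-s.
\end{equation}
For $z=z_\rho$ we have $R_1=1$ and $s=0$, so by~(\ref{eq:tau}), $\log(1/\tau)=\frac12+J(z_\rho)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
J(z)-s<J(z_\rho)\qquad\text{when }x<\rho.
\end{equation}

We measure the excess of $z$ over $z_x$ by
\[
d_1=\sum_{U\in\mathcal V}\bigl(z(U)^2-z_x(U)^2\bigr),\qquad
d_2=\sum_U(\orb(U)-1)\bigl(z(U)^2-z_x(U)^2\bigr).
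\]
Then $R_2-r(x^2)\le d_1+2d_2$. By Lemma~\ref{lem:prelim} we have $R_2\le x^2+w(1-x)\le0.24$, and by~(\ref{eq:catalan}) we have $r(x^2)\le0.14$.

Apply~(\ref{eq:otter}) with $k=2$ to $z$ and to $z_x$, and subtract. The terms $a(U)z(U)^2$ and $z(T\sim T')^2-z(T)^2z(T')^2$ are at most $2w$ times the corresponding terms of $s$. Since $z_x(T\sim T')=z_x(T)z_x(T')$, we find that
\begin{align*}
d_2&\le2ws+\sum_{\{T,T'\}}\bigl(z(T)^2z(T')^2-z_x(T)^2z_x(T')^2\bigr)\\
&\le2ws+\tfrac12\bigl(R_2^2-r(x^2)^2\bigr)\ \le\ 0.368\,s+0.19\,(d_1+2d_2).
\end{align*}
Thus $d_2\le0.594\,s+0.307\,d_1$.

On $[0,w]$ we have $\psi'(y)\le y/(1-w)$. Hence $\psi(z(U))-\psi(z_x(U))\le0.613\,(z(U)^2-z_x(U)^2)$ for every $U$, and so
\[
J(z)-J(z_x)\le\tfrac12(d_1+2d_2)+0.613\,(d_1+d_2)\le1.61\,d_1+s.
\]
By Lemma~\ref{lem:prelim} again, $d_1\le(w+x^2)\Delta\le\frac54(\rho-x)(w+x^2)$. Therefore
\[
J(z)-s-J(z_x)\le(\rho-x)(0.371+2.02\,x^2).
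\]
On the other hand, $J(z_x)=x^2+\frac13x^3+\frac54x^4+\cdots$ is a power series with non-negative coefficients, so
\[
J(z_\rho)-J(z_x)\ge(\rho-x)\bigl(x+\rho+\tfrac13\rho^2+\tfrac54\rho^3\bigr)\ge(\rho-x)(0.42+x).
\]
As $2.02\,x^2\le x$, the last two inequalities give~(\ref{eq:goal}). This proves Lemma~\ref{lem:weights}, and with it Theorems~\ref{thm:minor} and~\ref{thm:orbits}.\qed

\section{Concluding remarks}

The proof also describes the extremal classes. Suppose that, in the setting of either theorem, the probability of being connected tends to $\tau$. Then almost surely equality holds throughout~(\ref{eq:final}), so $z=z_\rho$. It follows that $\p{\Frag(\bR_n)=F}\to\tau\rho^{|F|}$ for every forest $F$. Thus the fragment has the same limiting distribution as that of a random unlabelled forest. For labelled graphs, a statement of this kind was proved by Chapuy and Perarnau~\cite{cp2}.

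We next explain why McDiarmid's conjecture in its full form involves counting very symmetric graphs. Let $v_p$ be the number of connected vertex-transitive graphs on $p$ vertices, and suppose that $v_p^{1/p}$ is unbounded. Given $3\le p_1<p_2<\cdots$, let $\cA$ consist of the graphs each of whose pieces is a single vertex or a vertex-transitive graph of order $p_i$ for some $i$. This class is decomposable and bridge-addable. Finitely many pieces generate only exponentially many graphs. So we can choose the $p_i$ in turn, with $p_{i+1}>p_i+1$, so that almost all members of $\cA_{p_i+1}$ have a piece of order $p_i$. Exactly half of those members are connected, and so~(\ref{eq:main}) fails. The conjecture therefore implies that $v_p\le c^p$ for some constant $c$. We do not know whether such a bound holds.

For monotone classes we expect no such difficulty, since deleting edges should destroy symmetry. The excluded minor in Theorem~\ref{thm:minor} was used only to count graphs with boundedly many orbits, and we believe that it is not needed.

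\begin{conj}
Inequality~\textup{(\ref{eq:main})} holds for every monotone bridge-addable class of unlabelled graphs.
\end{conj}

By Claim~\ref{cla:main} and Lemma~\ref{lem:fixed}, it would be enough to verify (A) and (B$'$) for these classes.

\end{document}
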